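\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}

\title{Generalized Tur\'an numbers for any number of disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,K_s,kK_t)$ be the largest number of $s$-cliques in an $n$-vertex graph without $k$ vertex-disjoint $t$-cliques. For $s\ge t$ and fixed $k$, Gerbner, Methuku and Vizer found its order of magnitude, and Gerbner found its value for large $n$. We remove the assumption that $k$ is fixed. For all but finitely many pairs $s\ge t$, including all pairs with $t=3$, we determine $ex(n,K_s,kK_t)$ exactly for $n\ge n_0(s,t)$ and every $k\le n/t$. We also determine $ex(n,K_2,kK_t)$ asymptotically for every $t$ and every $k\le n/t$. This density version of the Hajnal--Szemer\'edi theorem was known for $t\le4$.
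\end{abstract}

\noindent{\bf Keywords:} generalized Tur\'an numbers, disjoint cliques, fractional covers

\noindent{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C70

\section{Introduction}

We write $G+H$ for the join of two graphs, $kF$ for $k$ vertex-disjoint copies of $F$, and $T_r(n)$ for the balanced complete $r$-partite graph on $n$ vertices. The number of copies of $H$ in $G$ is $N(H,G)$. Its maximum over $F$-free graphs $G$ on $n$ vertices is $ex(n,H,F)$, see \cite{AS}, and $ex(n,F)=ex(n,K_2,F)$.

Erd\H os and Gallai \cite{EG} determined $ex(n,kK_2)$. Moon \cite{Moon} and Simonovits \cite{Sim} determined $ex(n,kK_t)$ when $n$ is large compared to $k$. Over the whole range $k\le n/t$ the extremal graph changes several times. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} solved the case $t=3$ for large $n$ and asked about larger $t$. Hou, Hu, Liu and Zhang \cite{HHLZ} solved the case $t=4$ up to $O(n)$, and proposed $t+1$ candidate constructions for general $t$.

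The counting of larger cliques starts with the following result \cite{Zyk,E62}.

\begin{prop}[Zykov, Erd\H os]\label{zykov}
For all $j$ and $r$ we have $ex(n,K_j,K_{r+1})=N(K_j,T_r(n))$.
\end{prop}

Let $k\ge2$, $2\le t\le s<kt$ and $x=\lceil\frac{kt-s}{k-1}\rceil-1$. Gerbner, Methuku and Vizer \cite{GMV} proved that $ex(n,K_s,kK_t)=\Theta(n^x)$ and asked for sharper results. Gerbner \cite{Ger} gave one. For $1\le x\le t-1$ let
$$G_x(n,k)=K_{k(t-x)-1}+T_x(n-k(t-x)+1),$$
and let $G_0(n,k)$ consist of $K_{kt-1}$ and $n-kt+1$ isolated vertices.

\begin{thm}[Gerbner]\label{gerbner}
For $k,s,t,x$ as above and $n\ge n_0(k,s,t)$, we have $ex(n,K_s,kK_t)=N(K_s,G_x(n,k))$.
\end{thm}

In both results $k$ is a constant. To our knowledge, for $s\ge t$ the whole range of $k$ has been settled only when $t=2$, by Wang \cite{Wang}. We show that if $t=3$, or if $s$ exceeds an absolute constant, then for large $n$ one of the graphs $G_x(n,k)$ is extremal for every $k$. We also solve the problem of \cite{ABHP} asymptotically for every $t$.

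\subsection*{General approach}

A \emph{weighted graph} has a \emph{mass} $\mu(u)\ge0$ on each vertex $u\in V$. We write $\mu(A)=\sum_{u\in A}\mu(u)$, and we count each clique with the product of the masses of its vertices. A \emph{cover} assigns \emph{weights} $w(u)\in[0,1]$ so that every $K_t$ has total weight at least $1$. Let $\tau(\mu)$ be the minimum of $\sum\mu(u)w(u)$ over all covers. Clearly $\tau(\mu)\le\mu(V)/t$.

Given a minimum cover, a \emph{tile} is a $K_t$ of weight exactly $1$, and a \emph{zero vertex} is a vertex of weight $0$. If $\tau(\mu)=1$, then by linear programming duality there is a random tile $T$ such that
\begin{equation}\label{dual}
\bar\mu(u):=\PP(u\in T)\le\mu(u),\quad\text{with equality whenever }w(u)>0.
\end{equation}
The following standard lemma lets us work with covers.

\begin{lem}\label{reg}
One can delete $o(n^2)$ edges from any $kK_t$-free graph on $n$ vertices so that, with unit masses, $\tau\le k+o(n)$.
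\end{lem}

\begin{proof}
Let $\varepsilon\ll d\ll1$. Take an $\varepsilon$-regular partition with clusters of size $m$, and keep only the edges in regular pairs of density at least $d$. Let $f$ be a maximum fractional $K_t$-packing of the reduced graph. For each $t$-clique $Q$ of the reduced graph, greedily remove $\lfloor(1-d)mf(Q)\rfloor$ disjoint copies of $K_t$ across its clusters. The counting lemma allows this, as $dm$ vertices of each cluster stay unused. Hence $(1-d)m\sum f(Q)\le k+O(1)$. Now lift a minimum cover of the reduced graph and let $d\to0$.
\end{proof}

Our main step takes a zero vertex $v$ in an almost extremal weighted graph and replaces its non-neighbors by copies of $v$. This lowers $\tau$, and it loses at most half as many cliques as the first-order optimality conditions predict. We show that the result would be too good, unless $v$ is adjacent to almost all vertices of positive weight.

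The replacement comes from Erd\H os's proof of Tur\'an's theorem \cite{E70}. Shifting masses goes back to Zykov \cite{Zyk}; see \cite{FM} for a version with several constraints. Fractional covers were applied to matchings and tilings in \cite{AFHRRS,HHP}. Our outline (optimality conditions where two constructions tie, then stability, then an exact result) resembles that of Chi, Sun and Wang \cite{CSW} for the Erd\H os matching conjecture, although we do not use their results.

\subsection*{Structure of the paper}
The sections are divided according to what is counted. Section 2 deals with $s\ge t$ and contains our main result, Theorem \ref{main}. Section 3 deals with $s=2$. Section 4 lists the cases that remain open.

\section{Counting complete graphs}

\begin{thm}\label{main}
There is an absolute constant $s_0$ with the following property. Let $s\ge t\ge3$, and suppose that $t=3$ or $s\ge s_0$. Then for $n\ge n_0(s,t)$ and every $1\le k\le n/t$ we have
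$$ex(n,K_s,kK_t)=\max_{0\le x\le t-1}N(K_s,G_x(n,k)).$$
\end{thm}

For the lower bound, every $K_t$ in $G_x(n,k)$ uses at least $t-x$ vertices of $K_{k(t-x)-1}$, so $G_x(n,k)$ is $kK_t$-free. The rest of this section proves the upper bound.

\subsection{Forbidding few copies}

We begin with a high degree argument of a familiar kind; see \cite{HLLYZ} for related results on edges.

\begin{prop}\label{sparse}
For all $s\ge t\ge2$ there is $\varepsilon>0$ such that $ex(n,K_s,kK_t)=N(K_s,G_{t-1}(n,k))$ whenever $s\le k\le\varepsilon n$.
\end{prop}

\begin{proof}
Let $\varepsilon\ll\delta\ll1/s$ and let $G$ be $kK_t$-free. Let $B$ be the set of vertices lying in at least $\delta n^{t-1}$ copies of $K_t$. Take a largest family of disjoint copies of $K_t$ in $G-B$, say $m$ copies with vertex set $L$. Since $tkn^{t-2}<\delta n^{t-1}$, we can extend this family greedily through the vertices of $B$. Hence $|B|+m\le k-1$.

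The graph $G-B-L$ is $K_t$-free. Thus each vertex of $L$ is in at most $\delta n^{t-1}(tk)^{s-t}+tn^{t-2}(tk)^{s-t+1}$ copies of $K_s$, and $O(\delta mk^{s-t}n^{t-1})$ copies meet $L$. By Proposition \ref{zykov}, $G-L$ has at most as many copies of $K_s$ as $G_{t-1}(n,k)$ with $m$ vertices of $K_{k-1}$ deleted. That deletion destroys $\Omega(mk^{s-t}n^{t-1})$ copies, which finishes the proof.
\end{proof}

\subsection{Comparing the constructions}

For real $n\ge tk\ge0$ let $F_0(n,k)=(tk)^s/s!$, and for $1\le x\le t-1$ let
$$F_x(n,k)=[X^s]\Big(1+\frac{n-(t-x)k}{x}X\Big)^xe^{(t-x)kX},$$
where $[X^s]$ denotes the coefficient of $X^s$. Then $N(K_s,G_x(n,k))=F_x(n,k)+O(n^{s-1})$. Put $F=\max_xF_x$. Each $F_x$ is homogeneous of degree $s$. It is a limit of elementary symmetric polynomials of nonnegative linear forms, so $F_x^{1/s}$ is concave \cite{ML}.

We usually take $k=1$ and write $n=t+y$. We call $x$ \emph{optimal at $y$} if $F_x(n,1)=F(n,1)$. Let $(a_x,b_x)$ be the gradient of $F_x$ at $(n,1)$, so that $na_x+b_x=sF_x$. We have $a_0=0$, and for $x\ge1$,
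\begin{equation}\label{grad}
a_x=[X^{s-1}]g,\qquad b_x=(t-x)Y[X^{s-2}]g,
\end{equation}
where $Y=1+y/x$ and $g=(1+YX)^{x-1}e^{(t-x)X}$. In particular each $F_x$ is strictly increasing in $k$, and also in $n$ if $x\ge1$.

The function $F_1(t+y,1)$ is linear in $y$, with slope $a_1=(t-1)^{s-1}/(s-1)!$. It equals $F_0$ at the point $y_0$ given by $s!\,a_1y_0=\sum_{m\ge2}\binom sm(t-1)^{s-m}$. Thus $a_1y_0/F_0=\PP(\mathrm{Bin}(s,1/t)\ge2)\ge\PP(\mathrm{Bin}(t,1/t)=2)$, and
\begin{equation}\label{y0}
y_0\ge\tfrac12,\qquad \tfrac16F_0\le a_1y_0\le F_0,\qquad
y_0=\big(\tfrac t{t-1}\big)^{t-1}-2+\tfrac1t<\tfrac32\ \text{ if }s=t.
\end{equation}

The next lemma says that the slope of $F$ does not jump too much when the optimal construction changes.

\begin{lem}\label{key}
There are absolute constants $s_1$ and $0<\eta<1$ such that the following hold whenever $s\ge s_1$ and $3\le t\le s$.
\begin{enumerate}
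\item[(a)] If $x\ge1$ is optimal at $y$, then either $y>y_0$, or $y=y_0$ and $x=1$.
\item[(b)] Suppose that one of $1,\dots,t-2$ is optimal at $y$. Let $a,b>0$ satisfy $na+b=sF(n,1)$ and $b/a\le(1+\eta)b_j/a_j$ for some optimal $j\ge1$. Then for every $0<\beta\le1$ there is $n'\ge n$ with
\begin{equation}\label{beat}
F(n',1-\beta)<\max\{F(n,1)-b\beta/2,\,0\}+a(n'-n).
\end{equation}
\end{enumerate}
\end{lem}

We prove this by considering a sequence of counterexamples with $s\to\infty$ and $\eta\to0$. Until the end of this subsection, asymptotic notation refers to this sequence, $t$ may vary with $s$, and we pass to subsequences freely.

We need some estimates first. For real $0\le z\le t-1$ and $p\ge0$, put $Y=1+p$ and define $\xi\ge1$, $U$, $\ell$ and $R$ by
\begin{equation}\label{saddle}
U=1+Y\xi,\qquad (t-z)(\xi-1)=s-t+\frac zU,\qquad \ell=(t-z)\xi=s-z+\frac zU,\qquad R=Y\ell.
\end{equation}
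Then $\xi$ increases with $z$ and decreases with $p$. Differentiating $\ell=s-zR/(t-z+R)$ gives
\begin{equation}\label{ell}
-1-\frac s\ell\le\frac{\partial\ell}{\partial z}\le0,\qquad -1\le\frac{\partial\log\ell}{\partial\log Y}\le0.
\end{equation}
So $R$ decreases with $z$ and increases with $p$.

The number $\xi$ minimizes $z\log(1+YX)+(t-z)X-s\log X$ over $X>0$. Let $\Lambda(z,y)$ be this minimum for $p=y/z$, extended continuously to $z=0$. Then $\partial\Lambda/\partial z=H(z,y/z)$, where
$$H(z,p)=\log U-p\xi/U-\xi.$$
As a function of $p$ and $\xi$, the right side has partial derivatives $p\xi^2/U^2$ and $Y/U-p/U^2-1<0$. Therefore
\begin{equation}\label{H}
\partial H/\partial z\le0,\qquad \partial H/\partial p\ge p/(2+p)^2.
\end{equation}

Let $z=x$ be an integer and $p=y/x$ (for $x=0$ the value of $p$ is irrelevant). Then $F_x=e^{\Lambda(x,y)}\PP(S=s)$, where $S$ is the sum of independent variables $\mathrm{Bin}(x,1-1/U)$ and $\mathrm{Poisson}(\ell)$. It has mean $s$ and variance $\sigma^2=\ell+\frac xU(1-\frac1U)\in[\ell,2\ell]$, where $1\le\ell\le s$.

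We use two facts about sums of independent Bernoulli variables, which pass to limits; see \cite{Pit}. An integer mean is a mode. Also, $\sigma\PP(S=m)$ differs from the standard normal density at $(m-\E S)/\sigma$ by at most $C/\sigma$, with $C$ absolute. Together with Chebyshev's inequality and \eqref{grad}, they give
\begin{equation}\label{llt}
\log F_x=\Lambda(x,y)-\log(\sqrt{2\pi}\sigma)+O(1/\sigma),\qquad
b_x/a_x\sim R\ \text{ if $x\ge1$ and $\ell\to\infty$}.
\end{equation}

Now increase $x$ by one, keeping $y$ fixed. If $x=o(s)$, then $\sigma^2\sim s$ before and after. If $x=\Omega(s)$, then $Y$ changes by a factor $1+o(1)$ and $t-x$ by a factor at most $2$. By \eqref{ell} and the monotonicity of $\xi$, the numbers $\ell$, $\xi$ and $\sigma$ then change by bounded factors. If also $s-x=\Omega(s)$, then $\ell$ changes by $o(s)$ and $1/U=(\ell-s+x)/x$ by $o(1)$, so $\sigma$ changes by a factor $1+o(1)$. Hence
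\begin{equation}\label{ratio}
\log\frac{F_{x+1}}{F_x}=\int_x^{x+1}H(z,y/z)\,dz+O(1),\quad\text{and the error is $o(1)$ if $s-x=\Omega(s)$.}
\end{equation}

\begin{lem}\label{spacing}
Let $0\le x\le t-2$, $s-x=\Omega(s)$ and $p_1:=y/(x+1)=\Omega(1)$, and suppose that $F_{x+1}\le F_x$ at $y$. If $x'>x$ is optimal at some $y'\le(1+o(1))y+O(p_1)$, then $x'-x=o(s)$ and $y'/x'\ge(1-o(1))p_1$.
\end{lem}

\begin{proof}
By \eqref{ratio},
\begin{equation}\label{int}
\int_0^1H\Big(x+1-\theta,\frac y{x+1-\theta}\Big)d\theta\le o(1),
\end{equation}
so $H(x+1,p_1)\le o(1)$. Suppose that $x'-x=\Omega(s)$, and let $m=\lfloor(x+x')/2\rfloor$. Then $y'/m\le(1-\Omega(1))p_1$, so \eqref{H} gives $H(z,y'/z)\le-\Omega(1)$ for $z\ge m$. By \eqref{llt}, at $y'$ we get $\log(F_{x'}/F_m)\le-\Omega(s)+O(\log s)$, a contradiction.

So $x'-x=o(s)$, and \eqref{ratio} gives $\int_0^1H(x'-\theta,\frac{y'}{x'-\theta})d\theta\ge-o(1)$. If $y'/x'\le(1-c)p_1$ for a constant $c>0$, then $\frac{y'}{x'-\theta}\le(1-c)\frac y{x+1-\theta}$ for all $\theta$. By \eqref{H} this contradicts \eqref{int}.
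\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For (a), apply Lemma \ref{spacing} with $x=0$ and $y=y'=y_0$. It shows that no $x'\ge2$ is optimal at $y_0$. Since $F_1,\dots,F_{t-1}$ are strictly increasing in $y$ and $F_0$ is constant, (a) follows.

For (b), let $x$ be the smallest positive optimal index, and let $Y,\xi,\ell,R$ belong to $x$ and $p=y/x$. Put $p_1=y/(x+1)$. Let $x'\ge1$ be optimal at some $y'$ with
\begin{equation}\label{range}
y\le y'\le y+O(Y)+o(xY),
\end{equation}
and let $Y',\ell',R'$ belong to $x'$ and $y'/x'$. We claim that $\ell,\ell'\to\infty$ and
\begin{equation}\label{RR}
R/R'\le\sqrt3+o(1)\ \text{ if }x\ge2,\qquad R/R'\le2+o(1)\ \text{ if }x=1.
\end{equation}
Either $x'\le s/2$, and then $\ell'\ge s/2$, or $Y'=O(Y)$. So $\ell'\to\infty$ follows from the other assertions. If $x'\le x$, then $R'\ge R$ by monotonicity. Hence in proving \eqref{RR} we may assume $x'>x$.

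\smallskip
\textbf{Case 1:} $s-x=\Omega(s)$. Then $\ell=\Omega(s)$. Use $F_x\ge F_0$ and \eqref{llt}, and bound $\Lambda(x,y)$ by substituting $X=s/t\ge1$. This gives
$$-O(1)\le\Lambda(x,y)-\Lambda(0,y)\le x(\log(2+p)-1).$$
So $p\ge1/2$ or $x=O(1)$. As $y\ge1/2$ by (a), we have $p=\Omega(1)$ either way, and Lemma \ref{spacing} applies. With \eqref{ell} it yields
$$R'\ge(1-o(1))R(x',p_1)\ge(1-o(1))R(x,p_1)\ge(1-o(1))\frac x{x+1}R.$$

\textbf{Case 2:} $s-x=o(s)$. Let $\xi_1,U_1$ belong to $(x+1,p_1)$. By \eqref{H} and \eqref{ratio} we have $H(x+1,p_1)\le O(1)$, that is, $\log U_1\le\xi_1+O(1)$. If $\xi_1$ were bounded, then so would be $U_1$, and the second equation in \eqref{saddle} would read $o(s)=\Omega(s)$. Thus $\xi_1\to\infty$, and so $\xi,\ell\to\infty$.

Let $\xi_2,U_2$ belong to $(x'-1,y'/(x'-1))$. In the same way, $F_{x'}\ge F_{x'-1}$ at $y'$ gives $\xi_2\le\log U_2+O(1)$. All the values of $z$ considered here are $(1+o(1))s$, and all the values of $1+p$ are $(1+o(1))Y$. Hence
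$$\xi_2-\log\xi_2\le\log Y+O(1)\le\xi_1-\log\xi_1+O(1),$$
so $\xi_2\le(1+o(1))\xi_1$. Now \eqref{saddle} gives $t-x'+1\ge(1-o(1))(t-x-1)$. Since $t-x'\ge1$, we get $t-x'\ge(1/3-o(1))(t-x)$. Finally, for our fixed $p$ and $x\le z\le x'$, \eqref{saddle} gives $\ell^2/(t-z)\sim(s-t)\xi+s/Y$, and the right side increases with $z$. Thus $\ell'^2\ge(1/3-o(1))\ell^2$. This proves the claim.

\smallskip
Taking $y'=y$, we see from \eqref{llt} and monotonicity that $b_j/a_j\le(1+o(1))R$ for every optimal $j\ge1$. Decreasing $a$ with $na+b$ fixed only decreases the right side of \eqref{beat}, so we may assume $b/a\sim R$. Let
$$\gamma=\frac b{F(n,1)}=\frac{s\,b/a}{n+b/a}\le s.$$
As $n+R\le Y(x+2\ell)\le2Ys$, we have $\gamma\ge(1/2-o(1))\ell$. It suffices to treat $\beta\le2/\gamma$, because the $n'$ found for $\beta=2/\gamma$ also works for larger $\beta$.

Let $n'=n+c\beta b/a$, where $c=1/2$ if $x\ge2$, and $c=0.45$ if $x=1$. The right side of \eqref{beat} is then $(1-(\frac12-c)\gamma\beta)F(n,1)$. The point $(n',1-\beta)$ is a multiple of $(t+y',1)$ with $y'-y=O((n+R)/\ell)$, so \eqref{range} holds. Let $x'$ be optimal at $y'$; it is positive since $y'>y_0$. Let $(a',b')$ be the gradient of $F_{x'}$ at $(t+y',1)$, and let $\gamma'=b'/F(t+y',1)$. For almost every $\beta$,
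$$\frac d{d\beta}\log F(n',1-\beta)=-\frac{\gamma'}{1-\beta}\Big(1-c\,\frac{b/a}{b'/a'}\Big).$$
If $x\ge2$, this is negative by \eqref{RR}, which proves \eqref{beat}.

If $x=1$, then Lemma \ref{spacing} gives $x'=o(s)$ and $Y'\ge5/4-o(1)$. So $b'/a'\sim sY'$ and $t+y'\le s+o(sY')$, whence $\gamma'\ge(5/9-o(1))s$. By \eqref{RR} the derivative is at most $-(1/18-o(1))s\le-0.055\gamma$. Since $e^{-0.055\theta}<1-0.05\theta$ for $0<\theta\le2$, we obtain \eqref{beat} again.
\end{proof}

\subsection{Counting in weighted graphs}

From now on $s$ and $t$ are fixed as in Theorem \ref{main}, where $s_0\ge s_1$ is large in terms of $\eta$. We write $N(\mu)$ for the weighted number of copies of $K_s$.

\begin{definition}
Consider a sequence of weighted graphs with $\tau(\mu)=1$ and $\mu(V)\to n$. It has \emph{type $x$} if there are sets $P$ with $\mu(P)\le t-x+o(1)$ such that the following holds. If $x=0$, the weighted number of copies of $K_s$ not contained in $P$ is $o(1)$. If $x\ge1$, then $V\setminus P$ becomes $K_{x+1}$-free after deleting edges of weighted number $o(1)$.
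\end{definition}

By Proposition \ref{zykov} applied to blow-ups, type $x$ implies $N(\mu)\le F_x(n,1)+o(1)$.

\begin{thm}\label{frac}
Every weighted graph satisfies $N(\mu)\le F(\mu(V),\tau(\mu))$. If $\tau(\mu)=1$, $\mu(V)\to n$ and $N(\mu)\to F(n,1)$, then a subsequence has type $x$ for some $x$ that is optimal at $n-t$.
\end{thm}

\begin{proof}
Proposition \ref{sparse}, applied to blow-ups, gives the inequality when $\tau(\mu)<\varepsilon\mu(V)/2$. So there is a smallest $\lambda\ge1$ such that
$$\Delta(\mu):=\lambda F(\mu(V),\tau(\mu))-N(\mu)\ge0$$
for all weighted graphs. If $\lambda>1$, there is a sequence with $\tau(\mu)=1$, $\mu(V)\to n<\infty$ and $\Delta(\mu)\to0$. It is enough to show that every such sequence, whatever $\lambda$ is, has a subsequence of some type $x$. Indeed, then $\lambda F(n,1)\le F_x(n,1)$, so $\lambda=1$ and $x$ is optimal.

We pass to subsequences freely. Let $y=n-t$. If $y=0$, we have type $0$ with $P=V$, so assume $y>0$.

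\medskip
\noindent\textbf{Step 1: optimality conditions.}
Choose $\delta\to0$ with $\Delta(\mu)<\delta^2$. Replace $\mu$ by a minimizer $\mu'$ of $\Delta(\mu')+\delta\|\mu'-\mu\|_1$ on the same graph. This changes $\mu$ by at most $\delta$ in norm, so it does not affect the type. Delete the vertices of mass zero and fix a minimum cover $w$.

Let $d(u)=\partial N/\partial\mu(u)$. For every vector $e$ we have $\tau(\mu+he)\le\tau(\mu)+h\sum e(u)w(u)$. Letting $h\to0^+$, minimality gives
$$\max\sum_ue(u)\big(\lambda a+\lambda bw(u)-d(u)\big)\ge-\delta\|e\|_1,$$
where $(a,b)$ runs over the convex hull of the gradients of those $F_x$ that equal $F$ at $(\mu(V),\tau(\mu))$. By the minimax theorem one pair $(a,b)$ works for all $e$. Rescale so that $\tau(\mu)=1$ and take limits. We obtain a fixed convex combination $(a,b)$ of the pairs $(a_x,b_x)$ with $x$ optimal at $y$, such that
\begin{equation}\label{kkt}
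d(u)=\lambda(a+bw(u))+o(1)\quad\text{uniformly in }u.
\end{equation}

\noindent\textbf{Step 2: counting along tiles.}
Take $\bar\mu$ from \eqref{dual}. The difference $\mu-\bar\mu$ has total mass $y+o(1)$ and lives on zero vertices. Let $J$ be a clique of $j$ zero vertices, so $0\le j<t$, and let $r=s-j$. Take independent random tiles $T_1,\dots,T_r$. Let $c_J$ be the number of choices of $u_1\in T_1,\dots,u_r\in T_r$ that complete $J$ to a $K_s$. Expanding $N$ gives
\begin{equation}\label{expand}
N(\mu)=\sum_J\frac{\E c_J}{(s-|J|)!}\prod_{v\in J}(\mu(v)-\bar\mu(v)).
\end{equation}
A tile is \emph{flat} if all its weights are $1/t$. Suppose that $f$ of our tiles are flat. We always choose from these first.

A vertex of weight at most $1/t$ has at most $t-1$ neighbors in a non-flat tile, since otherwise it could replace the heaviest vertex and give a $K_t$ of weight less than $1$. Therefore
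\begin{equation}\label{c0}
c_\emptyset\le t^f(t-1)^{s-f}\ \text{ if }f\ge1,\qquad c_\emptyset\le(t-1)^s+s(t-1)^{s-1}\ \text{ if }f=0.
\end{equation}
For the second bound, mark one vertex of weight at most $1/t$ in each tile, and classify the choices by the first marked vertex used, if any.

If $j\ge1$, then $J$ has at most $t-j$ common neighbors in any tile, as otherwise we could omit the heaviest of them and again get a $K_t$ of weight less than $1$. A clique made of $J$ and vertices of weight $1/t$ has fewer than $t$ vertices. Therefore
\begin{equation}\label{cj}
c_J\le(t-j)^r\prod_{h=1}^f\max\Big\{1-\frac h{t-j},0\Big\}.
\end{equation}

\noindent\textbf{Step 3: the case $t=3$.}
A tile has \emph{kind} $0$ if it is flat, kind $2$ if its weights are $0,0,1$, and kind $1$ otherwise. Define $C_{x,j}$ by
$$\begin{array}{c|ccc}
 &j=0&j=1&j=2\\\hline
x=0&3^s&0&0\\
x=1&2^{s-1}(s+2)&2^{s-1}&0\\
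x=2&s^2+s+1&s&1
\end{array}$$
Then $F_x=C_{x,0}/s!+yC_{x,1}/(s-1)!+\frac{y^2}4C_{x,2}/(s-2)!$. Suppose that $f$, $m$ and $g$ of the $r$ tiles have kinds $0$, $1$ and $2$. We claim that
\begin{equation}\label{avg}
c_J\le(fC_{0,j}+mC_{1,j}+gC_{2,j})/r,
\end{equation}
with strict inequality if $j=0$ and two different kinds occur. We use repeatedly that two adjacent zero vertices have only common neighbors of weight $1$. This already settles $j=2$.

Let $j=1$. If $g=r$, then at most one further zero vertex is used, and each tile offers at most one, so $c_J\le r+1=s$. If $f\ge2$, then $c_J=0$. Otherwise the tiles of kind $2$ can only contribute their vertices of weight $1$, so $c_J\le2^m$. This suffices: for $m\ge1$ we have $2^m\le m2^r/r$, and for $m=0$ we have $1\le(r-1)(r+1)/r$.

Let $j=0$. The cases $f=s$ and $m=s$ follow from \eqref{c0}. If $g=s$, then counting by the number of zero vertices gives $c_\emptyset\le1+2s+2\binom s2=C_{2,0}$. If $0<f<s$, then $c_\emptyset\le3^f2^{s-f}$. For $s\ge5$ this is at most $f3^s/s$, by convexity in $f$. For $s\le4$ we use instead that it is less than $(f3^s+(s-f)2^s)/s$, and that $C_{1,0},C_{2,0}\ge2^s$.

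It remains to consider $f=0$ and $m,g\ge1$. Then at most one zero vertex comes from a tile of kind $2$. The arguments for \eqref{c0} and \eqref{cj} give $c_\emptyset\le2^{m-1}(m+2)+2g2^m$. For $m=1$ this is $4s-1<C_{2,0}\le C_{1,0}$. For $(m,g)=(2,1)$ it is $16<53/3$. In all other cases $m+2+4g\le m2^g(1+2/s)$, so it is at most $mC_{1,0}/s$. This proves the claim.

The zero vertices span no triangle, so we can use Mantel's theorem for the terms of \eqref{expand} with $|J|=2$. With \eqref{avg} we get $N(\mu)\le\sum_x\pi_xF_x+o(1)$, where $\pi_x$ is the probability of kind $x$. So $\lambda=1$, and by strictness some $\pi_x\to1$.

Let $P$ be the set of vertices of positive weight. If $x=0$ or $x=2$, the sequence clearly has type $x$. If $x=1$, then $\E c_{\{v\}}\to2^{s-1}$ for some zero vertices $v$. So $v$ has two neighbors in almost every tile. These two carry all the weight of the tile, so $\mu(P)\le2+o(1)$. The vertices of weight $1$ have mass $o(1)$, so almost no $K_s$ has two zero vertices. As $N(\mu)\to F_1$, almost all pairs between $P$ and $V\setminus P$ are edges, and so are almost all pairs in $P$. Hence $V\setminus P$ spans almost no edges, and we have type $1$.

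From now on we assume $s\ge s_0$.

\medskip
\noindent\textbf{Step 4: the case when $0$ is optimal.}
Here $y\le y_0$. Let $\zeta$ be the probability that the random tile is not flat; we may assume that it converges. By the AM--GM inequality, $t^f(t-1)^{s-f}\le\frac fst^s+(1-\frac fs)(t-1)^s$. Hence \eqref{c0} gives
\begin{equation}\label{loss}
N(\bar\mu)\le(1-\zeta)F_0+\zeta F_1(t,1)=F_0-\zeta a_1y_0.
\end{equation}

Suppose first that $\zeta\le1-\eta/4$. Let $D_j=(t-j)^{s-j}/(s-j)!$. For $m=t-j\ge2$ we have
$$\frac{D_{j+1}}{D_j}=\Big(1+\frac{s-t}m\Big)\Big(1-\frac1m\Big)^{s-t}\cdot\Big(1-\frac1m\Big)^{m-1}.$$
The first two factors together increase with $m$, and the last lies in $[1/e,1/2]$. As $yD_1\le D_0=F_0$ by \eqref{y0}, it follows that $y^jD_j\le(e/2)^jF_0$.

The product in \eqref{cj} is at most $(1-f/r)e^{-f(f-1)/(2r)}$. The expectation of this is $\zeta\,\E e^{-f'(f'-1)/(2r)}$, where $f'$ has distribution $\mathrm{Bin}(r-1,1-\zeta)$. If $j\le s/2$ and $s_0$ is large enough, this is at most $\zeta/100$, and it is always at most $\zeta$. So \eqref{expand} gives
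$$N(\mu)-N(\bar\mu)\le\zeta F_0\Big(\frac{e^{e/2}}{100}+\sum_{j>s/2}\frac{(e/2)^j}{j!}+o(1)\Big)\le\frac{\zeta F_0}{12}.$$
With \eqref{y0} and \eqref{loss} we get $N(\mu)\le(1-\zeta/12)F_0$. Hence $\zeta\to0$, and the sequence has type $0$, with $P$ the set of vertices of positive weight.

So we may assume $\zeta>1-\eta/4$. By \eqref{kkt} we have $N(\mu)\le N(\bar\mu)+\lambda ay+o(1)$. Thus
$$\lambda ay\ge(\lambda-1)F_0+\zeta a_1y_0-o(1)\ge\lambda\zeta a_1y_0-o(1),$$
and $a\ge(1-\eta/4)a_1$. In particular some positive index is optimal, and it is $1$ by Lemma \ref{key}(a). Since $b_1=(s-1)(1+y)a_1\ge na_1/2$ and $na+b=na_1+b_1$, we obtain $b/a\le(1+\eta)b_1/a_1$.

We conclude that one of the following holds: the hypotheses of Lemma \ref{key}(b) are satisfied, or there is a unique optimal index and it is positive. Indeed, if $0$ is not optimal and two indices are, the hypotheses are immediate.

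\medskip
\noindent\textbf{Step 5: replacing non-neighbors.}
Take any sequence of vertices $v$ with $w(v)\to0$. Let $B$ be the set of non-neighbors of $v$, including $v$, and suppose that $\sum_{u\in B}\mu(u)w(u)\to\beta$. We show that $\beta=0$.

Fix $0<h\le1$ and $n'\ge n$. Multiply the masses in $B$ by $1-h$, and then add mass $m=n'-n+h\mu(B)$ to $v$. The new masses $\mu'$ satisfy $\mu'(V)\to n'$ and $\tau(\mu')\le1-h\beta+o(1)$.

A clique with $q$ vertices in $B$ is multiplied by $(1-h)^q$. This is $1-qh$ for $q\le1$, and at least $1-qh+qh^2/2$ for $q\ge2$. For $u\in B$, the cliques meeting $B$ only in $u$ contribute at most $d(v)$ to $d(u)$. Therefore
$$N(\mu')\ge N(\mu)-h\sum_{u\in B}\mu(u)d(u)+\frac{h^2}2\sum_{u\in B}\mu(u)\big(d(u)-d(v)\big)+m\,d(v).$$
Also $N(\mu')\ge m\,d(v)$. Substituting \eqref{kkt} and using $\Delta(\mu')\ge0$, we get in the limit
\begin{equation}\label{half}
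F(n',1-h\beta)\ge\max\big\{F(n,1)-(h-h^2/2)b\beta,\,0\big\}+a(n'-n).
\end{equation}

Suppose that $\beta>0$. If Lemma \ref{key}(b) applies, it contradicts \eqref{half} with $h=1$. Otherwise $F=F_x$ near $(n,1)$ for some $x\ge1$. Take $h$ small and $n'=n+h\beta b/a$. The right side of \eqref{half} exceeds $F(n,1)$, while the left side is at most $F(n,1)$ by the concavity of $F_x^{1/s}$. So $\beta=0$.

\medskip
\noindent\textbf{Step 6: the structure.}
We may assume that the distribution of $w$ under $\mu$ converges weakly. Let $\rho\to0$ so slowly that the mass of $Z=\{u:w(u)\le\rho\}$ tends to the limiting mass of the point $0$. Let $P=V\setminus Z$. Then any subset of $P$ on which $\sum\mu(u)w(u)=o(1)$ has mass $o(1)$.

Let $J$ be a largest clique in $Z$ and let $x=|J|$. We have $1\le x\le t-1$, since $y>0$ and $t\rho<1$. Let $P'$ consist of the common neighbors of $J$ of weight greater than $t\rho$. By Step 5, $\mu(P\setminus P')=o(1)$. No tile has $t-x+1$ vertices in $P'$, because $t-x$ of them together with $J$ would form a $K_t$ of weight less than $1$. By \eqref{dual} we get $\mu(P')\le t-x$. So the sequence has type $x$.
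\end{proof}

\subsection{The exact result}

We use the Hajnal--Szemer\'edi theorem \cite{HS}: if $r$ divides $m$, then an $m$-vertex graph of minimum degree at least $(1-1/r)m$ contains $\frac mrK_r$. We also use the stability theorem \cite{Sim}: a $K_{x+1}$-free graph on $m$ vertices with $ex(m,K_{x+1})-o(m^2)$ edges differs from $T_x(m)$ in $o(m^2)$ pairs.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are counterexamples $G$ with $n\to\infty$. If $kt\le s$, a $kK_t$-free graph has no $K_s$. So Theorem \ref{gerbner} and Proposition \ref{sparse} show that $k\ge\varepsilon n$, and we may assume $n/k\to t+y$.

By Lemma \ref{reg} and Theorem \ref{frac} we have $N(K_s,G)=F(n,k)+o(n^s)$. As $F$ is strictly increasing in $k$, the subgraph given by Lemma \ref{reg} has $\tau=k+o(n)$. Give each vertex mass $1/\tau$. By Theorem \ref{frac} we may assume that the sequence has type $x$, where $x$ is optimal at $y$.

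It follows that $|P|=(t-x)k+o(n)$, and that for each $j\le x$ the number of copies of $K_s$ with exactly $j$ vertices outside $P$ is asymptotically as large as possible. So $P$ misses $o(n^2)$ edges. If $x\ge1$, then $j=1,2$ and the stability theorem give a balanced partition $Z_1,\dots,Z_x$ of $V\setminus P$ such that $G$ differs in $o(n^2)$ pairs from the complete graph on $P$ joined to the complete multipartite graph with these parts. In either case, after excluding $o(n)$ vertices, each vertex is in only $o(n)$ of the wrong pairs just described. We call the remaining vertices \emph{typical}. Fix constants $\delta\ll\alpha\ll1$, small in terms of $s$ and $y$.

\medskip
\textbf{Case 1:} $x\ge1$. Then $y>0$, since $F_x<F_0$ at $y=0$. Thus $|Z_i|\ge k+\Omega(n)$. Let $P^*$ consist of the vertices with at least $\delta n$ neighbors in every $Z_i$, and also in $P$ if $x\le t-2$. Let $Z_i^*$ consist of the vertices with fewer than $\delta n$ neighbors in $Z_i$ and at most $\alpha n$ non-neighbors outside $Z_i$. Let $D$ be the set of all other vertices. Typical vertices stay in their parts. Let $M$ be a largest matching formed by edges inside the sets $Z_i^*$.

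We claim that $|P^*|+|M|\le(t-x)k-1$. Otherwise take $\max\{0,(t-x)k-|P^*|\}=o(n)$ edges of $M$. Greedily extend each to a $K_t$ by typical vertices, one from each other $Z_i$ and $t-x-1$ from $P$. Extend each non-typical vertex of $P^*$ by typical vertices, one from each $Z_i$ and $t-x-1$ from $P$. By the Hajnal--Szemer\'edi theorem, the rest of $P^*$ contains enough disjoint copies of $K_{t-x}$ to bring the total number of cliques to $k$. Greedily adding to each of these one typical vertex from every $Z_i$ gives $kK_t$, a contradiction.

Let $A=\partial F_x(n,k)/\partial n$. Up to $o(n^{s-1})$, this is the number of copies of $K_s$ through a vertex of the Tur\'an part of $G_x(n,k)$. A vertex of $D$ is in at most $A-\Omega(\alpha n^{s-1})$ copies. Indeed, either it has fewer than $\delta n$ neighbors in some $Z_i$ and misses $\alpha n$ vertices elsewhere, or it has fewer than $\delta n$ neighbors in $P$ and $x\le t-2$. In the latter case it is in only $O(\delta n^{s-1})$ copies.

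Every edge inside a set $Z_i^*$ meets $M$, so $O(\delta|M|n^{s-1})$ copies contain such an edge. The number of remaining copies is at most $N(K_s,K_{|P^*|}+T_x(n-|P^*|-|D|))$. To obtain $G_x(n,k)$ from this last graph, we add $|D|$ vertices to the Tur\'an part, and then move at least $|M|$ vertices to the clique. Each addition gains $A-o(n^{s-1})$ copies and each move gains $\Omega(n^{s-1})$. Hence $N(K_s,G)\le N(K_s,G_x(n,k))$, a contradiction.

\medskip
\textbf{Case 2:} $x=0$. Let $P^*$ consist of the vertices with at least $\delta n$ neighbors in $P$, and let $Z=V\setminus P^*$. Only $o(n^s)$ copies of $K_s$ leave $P$, so $|P^*\setminus P|=o(n)$. Let $M$ be a largest family of disjoint copies of $K_t$ that meet $Z$.

We claim that $|P^*|+|M|\le tk-1$. Otherwise take $\max\{0,tk-|P^*|\}=o(n)$ members of $M$. As in Case 1, cover all but at most $t-1$ of the other vertices of $P^*$ by disjoint copies of $K_t$. This covers more than $t(k-1)$ vertices, a contradiction. In particular $|M|=o(n)$, so $Z$ spans $o(n^t)$ copies of $K_t$.

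Every $K_s$ that meets $Z$ also meets a member of $M$. Any vertex lies in at most $N(K_{s-1},G[Z])+O(\delta n^{s-1})$ such copies. If $s>t$, the first term is $o(n^{s-1})$. If $s=t$, then $y\le y_0<3/2$ by \eqref{y0}, so it is at most $(3k/2)^{t-1}/(t-1)!$. Since $t(3/2)^{t-1}<t^{t-1}$ for $t\ge3$, in both cases at most $|M|\binom{|P^*|}{s-1}$ copies meet $Z$. Therefore
$$N(K_s,G)\le\binom{|P^*|}s+|M|\binom{|P^*|}{s-1}\le\binom{tk-1}s,$$
a contradiction.
\end{proof}

\section{Counting edges}

When we count edges, two more constructions appear. For $t\ge3$, $tk\le n$ and $y=n-tk$, let $Q(n,k)$ be the smallest of the following numbers, where a number is omitted if its condition fails:
\begin{align*}
Q_x&=(n-(t-x)k)^2/x &&\text{for }1\le x\le t-1,\\
Q_0&=2ny-(t-1)y^2 &&\text{if }(t-1)y\le n,\\
Q_*&=n^2/(t-1)-4k^2 &&\text{if }2(t-1)k\le n.
\end{align*}
At the ends of their ranges, $Q_0\ge Q_{t-1}$ and $Q_*=Q_{t-2}$. So $Q$ is continuous and decreasing in $k$.

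\begin{thm}\label{edges}
For every $t\ge3$, uniformly for $1\le k\le n/t$, we have
$$ex(n,kK_t)=\tfrac12\big(n^2-Q(n,k)\big)+o(n^2).$$
\end{thm}

For $t=3$ and $t=4$ this agrees with the formulas of \cite{ABHP} and \cite{HHLZ}, whose error terms are smaller. Write $e(\mu)$ for the weighted number of edges. We need a weighted form of a theorem from \cite{ABHP2}.

\begin{lem}\label{avoid}
Let $i\ge2$. Suppose that a weighted graph has mass $m$, and that no $K_i$ meets a set $Z$ of mass $z$. Then $m^2-2e(\mu)$ is at least $2mz-(i-1)z^2$ if $(i-1)z\le m$, and at least $m^2/(i-1)$ otherwise.
\end{lem}

\begin{proof}
The second case follows from the first by shrinking $Z$, splitting a vertex into two twins if necessary. Shifting mass between non-adjacent vertices changes $e(\mu)$ linearly. So we may assume that $Z$ and its complement $P$ are cliques. For $u\in P$ let $z_u$ be the mass of its neighbors in $Z$. Then
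$$2e(\mu)=(m-z)^2+\sum_{u\in P}\big(2\mu(u)z_u-\mu(u)^2\big)+\sum_{v\ne v'\in Z}\mu(v)\mu(v').$$
The first sum is at most $\sum z_u^2$. A vertex of $Z$ has at most $i-2$ neighbors in $P$, and two vertices of $Z$ have at most $i-3$ common neighbors there. Hence the two sums total at most $(i-2)z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edges}]
For the lower bound, $G_x(n,k)$ gives $Q_x$. To get $Q_*$, insert $K_{2k-1}$ into one part of $T_{t-1}(n)$. To get $Q_0$, take a complete $(t-1)$-partite graph with parts of size $y+O(1)$, the last of size $y+1$. Let the remaining vertices form a clique joined to all parts but the last. No $K_t$ meets the last part, so this graph is $kK_t$-free.

For the upper bound, by Lemma \ref{reg} it suffices to prove $n^2-2e(\mu)\ge Q(n,k)$ for weighted graphs with $\mu(V)=n$ and $\tau(\mu)\le k\le n/t$. Fix the graph, and among such $\mu$ maximizing $e(\mu)$ choose one with smallest support. Delete the vertices of mass zero. If $\tau(\mu)=0$, we are done by Tur\'an's theorem. Otherwise, by monotonicity and scaling, assume $\tau(\mu)=k=1$.

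Let $w$ be any minimum cover. Then $e$ cannot be convex along a line through $\mu$ on which $\mu(V)$ and $\sum\mu(u)w(u)$ are constant, as we could move along it until a mass vanishes. In particular, the zero vertices form a clique.

We claim that all tiles contain the same zero vertices. Let $T\ne T'$ be tiles and $m=|T\setminus T'|$. Suppose that there are $\nu$ non-adjacent pairs between $T\setminus T'$ and $T'\setminus T$. The coefficient of $h^2$ in $e(\mu+h(\mathbf 1_T-\mathbf 1_{T'}))$ is $2\binom m2-(m^2-\nu)=\nu-m$, so $\nu<m$. Hence some $u\in T\setminus T'$ is adjacent to all of $T'$, and some $u'\in T'\setminus T$ is adjacent to all of $T$. Since $w$ is a cover,
$$w(u)\ge\max_{T'}w\ge w(u')\ge\max_Tw\ge w(u).$$
So $T-u+u'$ is a tile that has the same zero vertices as $T$ and is closer to $T'$. The claim follows by induction on $m$.

Let $S$ be this common set of zero vertices, $x=|S|$ and $i=t-x$. Let $P$ be the set of vertices of positive weight. By \eqref{dual}, $\mu(P)=i$ and every vertex of $P$ is in a tile. So each vertex of $S$ is adjacent to all other vertices.

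No $K_t$ has more than $x$ zero vertices. Indeed, otherwise move $w$ linearly towards $\mathbf 1_P/i$ until such a $K_t$ first has weight $1$. This happens before we reach $\mathbf 1_P/i$. We then have a minimum cover with the same zero vertices, for which the old tiles are still tiles. This contradicts the claim.

Let $z$ be the mass of the zero vertices outside $S$. After deleting $S$, none of them is in a $K_i$. If $i=1$, then $z=0$ and $n^2-2e(\mu)\ge Q_{t-1}$. If $x=0$, then $z=y$ and Lemma \ref{avoid} gives the bound $Q_0$ or the bound $n^2/(t-1)\ge Q_{t-1}$.

Now let $x\ge1$ and $i\ge2$. The set $S$ contributes at least $(n-i-z)^2/x$ to $n^2-2e(\mu)$. If $(i-2)z\ge i$, then Lemma \ref{avoid} and the Cauchy--Schwarz inequality give the bound $n^2/(t-1)$. Otherwise we get
$$n^2-2e(\mu)\ge\varphi(z):=(n-i-z)^2/x+2iz-(i-3)z^2.$$
Here $\varphi(0)=Q_x$, and $\varphi(\frac i{i-2})\ge n^2/(t-1)$ for $i\ge3$. If $i\ge4$, then $\varphi$ is concave and we are done. If $i\le3$ and $n\le i(x+1)$, then $\varphi$ is increasing and we are done again. Suppose that $n>i(x+1)$. For $i=2$ we have $\varphi(z)=(n-2-z)^2/x+(2+z)^2-4\ge Q_*$, and the condition for $Q_*$ holds. For $i=3$ and $n\ge3(t-1)$, the function $\varphi$ is decreasing on $[0,3]$. For $i=3$ and $3(t-2)<n<3(t-1)$, its minimum is $6n-9(t-1)\ge(n^2-9)/(t-1)\ge Q_{t-1}$.
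\end{proof}

\section{Concluding remarks and open problems}

\noindent$\bullet$ For triangles, Theorem \ref{main} says that for large $n$ and all $k\le n/3$, the number $ex(n,K_3,kK_3)$ is the largest of
$$\tbinom{3k-1}3,\qquad \tbinom{2k-1}3+\tbinom{2k-1}2(n-2k+1),\qquad \tbinom{k-1}3+\tbinom{k-1}2(n-k+1)+(k-1)\big\lfloor\tfrac{(n-k+1)^2}4\big\rfloor.$$

\medskip
\noindent$\bullet$ We expect the formula of Theorem \ref{main} to hold for all $s\ge t$ and all $n\ge kt$, and we fall short of this in two ways.

\smallskip
$\circ$ The finitely many pairs with $4\le t\le s<s_0$ remain open. We did not compute $s_0$. It enters only through Lemma \ref{key} and Step 4 of Theorem \ref{frac}.

\smallskip
$\circ$ We need $n\ge n_0(s,t)$, since we use the regularity lemma and stability.

\medskip
\noindent$\bullet$ Theorem \ref{edges} is only asymptotic, and we do not treat $2<s<t$. For $s\ge3$ the coefficient of $h^2$ in $N(\mu+h(\mathbf 1_T-\mathbf 1_{T'}))$ depends on more than the pairs inside $T\cup T'$, so the argument of Section 3 does not apply directly.

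\begin{thebibliography}{99}\small
\bibitem{ABHP2} P. Allen, J. B\"ottcher, J. Hladk\'y, D. Piguet, An extension of Tur\'an's theorem, uniqueness and stability, \emph{Electron. J. Combin.} 21(4) (2014), P4.5.
\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y, D. Piguet, A density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.} 67 (2015), 721--758.
\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
\bibitem{AS} N. Alon, C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.
\bibitem{CSW} C. Chi, S. Sun, Y. Wang, A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.
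\bibitem{E62} P. Erd\H os, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.
\bibitem{E70} P. Erd\H os, On the graph theorem of Tur\'an, \emph{Mat. Lapok} 21 (1970), 249--251.
\bibitem{EG} P. Erd\H os, T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{FM} Z. F\"uredi, Z. Maleki, The minimum number of triangular edges and a symmetrization method for multiple graphs, \emph{Combin. Probab. Comput.} 26 (2017), 525--535.
\bibitem{Ger} D. Gerbner, Generalized Tur\'an results for disjoint cliques, arXiv:2303.15964.
\bibitem{GMV} D. Gerbner, A. Methuku, M. Vizer, Generalized Tur\'an problems for disjoint copies of graphs, \emph{Discrete Math.} 342 (2019), 3130--3141.
\bibitem{HS} A. Hajnal, E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in: \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
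\bibitem{HHP} J. Hladk\'y, P. Hu, D. Piguet, Koml\'os's tiling theorem via graphon covers, arXiv:1607.08415.
\bibitem{HHLZ} J. Hou, C. Hu, X. Liu, Y. Zhang, Density Hajnal--Szemer\'edi theorem for cliques of size four, arXiv:2501.00801.
\bibitem{HLLYZ} J. Hou, H. Li, X. Liu, L.-T. Yuan, Y. Zhang, A step towards a general density Corr\'adi--Hajnal theorem, arXiv:2302.09849.
\bibitem{ML} M. Marcus, L. Lopes, Inequalities for symmetric functions and Hermitian matrices, \emph{Canad. J. Math.} 9 (1957), 305--312.
\bibitem{Moon} J. W. Moon, On independent complete subgraphs in a graph, \emph{Canad. J. Math.} 20 (1968), 95--102.
\bibitem{Pit} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
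\bibitem{Wang} J. Wang, The shifting method and generalized Tur\'an number of matchings, \emph{European J. Combin.} 85 (2020), 103057.
\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.
\end{thebibliography}

\end{document}
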